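# Outnumbered but Not Outvoted: Optimal Crowdsourcing against a Colluding Majority

Claude

*Autonomous unpublished manuscript*

## Abstract

Crowdsourcing platforms defend against spammers by hiding gold standard questions in every task. This defense fails when spammers collude and learn which questions are gold. We consider a crowd in which only a fraction $\alpha$ of the workers are honest, with advantage $\gamma$ over guessing. The rest are controlled by an adversary who sees the true labels, the assignment and all honest answers. We show that this adversary costs only a constant factor. To label all but an $\epsilon$ fraction of the questions, $O(\log(1/\epsilon)/(\alpha\gamma^2))$ answers per question suffice, and this many are needed even if every dishonest worker simply skips. The workload of each worker is logarithmic in $1/\alpha$, and the total number of gold standard questions does not grow with the size of the job. Earlier results needed either about $\alpha^{-3}$ answers per question or a number that grows polynomially with the job. We also give polynomial-time protocols and lower bounds on all three resources. The main tool is a completion lemma: anything the adversary does on a sparse random assignment can be imitated by a table in which every worker has answered every question.

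## 1 Introduction

Much of the labeled data used in machine learning is bought from anonymous workers, many of whom are spammers. The usual defense is to hide gold standard questions, whose answers are known, in every task. Shah and Zhou [1] showed how to make the most of this defense. Their multiplicative payment rule makes a rational worker skip the questions she is unsure of, and it pays spammers as little as incentive compatibility allows. They left open how to choose the task length and the number of gold standard questions, and how to aggregate answers when skips depend on the difficulty of the question.

These questions are hardest when the defense itself is attacked. Workers who pool their tasks can recognize the gold standard questions, because these recur more often than the others [2]. If they are made to recur equally rarely, their number must grow in proportion to the job. Moreover, a worker who wants to corrupt the data is not deterred by a payment rule.

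We therefore assume nothing about the dishonest workers, who may form almost the entire crowd. As a benchmark, suppose that a payment rule persuaded all of them to skip every question. The requester would still need about $\log(1/\epsilon)/(\alpha\gamma^2)$ assignments per question. We show that the same number, up to a constant factor, suffices when they coordinate against her.

Our approach rests on the following observation. If every worker had answered every question, a few gold standard questions would be enough to decide whose answers to use. In a large job, each worker sees a handful of questions, and almost none of them are gold. We show that the requester can fill in the missing answers. A filled-in row may say little about the individual worker, but the average over the honest workers is accurate, even though the requester does not know who they are.

**Summary of Contributions.** Let $m$ be the number of questions, $N$ the number of questions per worker, $R$ the average number of workers per question, and $G$ the total number of gold standard questions. For fixed $\gamma$ and $\epsilon$, the orders of growth are as follows.

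| | $N$ | $R$ | $G$ | Time |
|---|---|---|---|---|
| Steinhardt et al. [3] | $\tilde O(\alpha^{-3})$ | $\tilde O(\alpha^{-3})$ | $\tilde O(1)$ | polynomial |
| Meister and Valiant [4] | $\log(1/\alpha)$ | polynomial in $m$ | independent of $m$ | polynomial in $m$ |
| Theorem 1 | $\log(1/\alpha)$ | $1/\alpha$ | $\log(1/\alpha)$ | exponential |
| Theorem 5 | $1/\alpha$ | $1/\alpha$ | $\log(1/\alpha)$ | polynomial |
| Theorem 7 | $\log(1/\alpha)$ | $1/\alpha$ | $\log^2(1/\alpha)$ | polynomial in $m$ |
| Lower bound (Theorem 8) | $\log(1/\alpha)$ | $1/\alpha$ | $\log(1/\alpha)$ | any |

In Theorems 1 and 7, $R$ is optimal in all of $\alpha,\gamma,\epsilon$ up to an absolute constant. The same holds for $N$ when $\alpha$ is polynomially small in $\gamma$ and $\epsilon$, among protocols whose $R$ is polynomial in $1/\alpha$. We also show that the recovered labels can replace gold standard answers when deciding whom to pay.

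**Related Literature.** Karger, Oh and Shah [5] obtained the rate $R\asymp\log(1/\epsilon)/(\alpha\gamma^2)$ for independent workers who do not collude. The adversarial problem is due to Steinhardt, Valiant and Charikar [3], who treat real-valued ratings and ask whether their workload can be reduced. Meister and Valiant [4] achieve a logarithmic workload, but need more than $m^N$ workers. To our knowledge, these are the best earlier bounds for a dishonest majority. Both are instances of semi-verified learning [6]. The usual argument in that area compares two candidate sets of honest workers through their intersection. The intersection may have density $\alpha^2$, so that argument naturally stops at $\alpha^{-2}$. Other adversarial crowd models are studied in [7, 8].

Our completion lemma is a dense model theorem, and its duality step follows [9, 10]. We combine that step with the contraction principle [11, 12]. Rademacher complexity was used for matrix completion in [13], and Grothendieck's inequality for sparse graphs in [14]. Our use of the gold standard is a margin argument of the kind in [15, 16].

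With error-free honest workers, the problem is close to approximate list decoding of direct product codes [17, 18]. The stitching step of Section 4 follows the idea of decoding expander codes through regularity [19, 20].

**Organization.** Section 2 gives the setting. Section 3 treats random assignments, and Section 4 treats assignments based on teams. Section 5 gives impossibility results, and Section 6 concludes. Appendix A contains the remaining proofs, and Appendix B extends the results to ratings.

## 2 Setting and Notation

There are $m$ questions with true answers $x\in\{-1,1\}^m$, and $n$ workers. A table $a\in[-1,1]^{n\times m}$ lists the answer that each worker would give to each question if she worked diligently. In the skip-based interface of [1], the entries lie in $\{-1,0,1\}$, with $0$ denoting a skip.

An unknown set $H$ of at least $\alpha n$ workers is *honest*. Our only assumption is that their average answer leans the right way:

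$$x_iv_i\ge\gamma\quad\text{for every } i,\qquad\text{where } v_i=\frac1{|H|}\sum_{w\in H}a_{wi}.\tag{1}$$

Errors may be correlated, and skips may depend arbitrarily on the worker and the question. If honest answers are independent and each is correct with probability at least $1/2+\gamma$, then (1) fails with probability at most $me^{-\alpha n\gamma^2/2}$.

The instance $(x,a,H)$ is fixed in advance. A *protocol* then proceeds in three steps.

1. The requester assigns at most $N$ questions to each worker, and at most $Rm$ in total.
2. Honest workers return their entries of $a$. An adversary, who sees the instance and the assignment, chooses all other responses in $[-1,1]$.
3. The requester obtains the true answers to at most $G$ questions of her choice, and outputs $\hat x$. The adversary does not know the random choices made in this step.

The *error* of a protocol is the expected fraction of questions with $\hat x_i\ne x_i$, in the worst case over instances and adversaries.

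Throughout, $\alpha,\gamma\in(0,1]$ and $\epsilon\in(0,1/2]$, and $C,c>0$ denote absolute constants. We treat $\alpha n$ and $\epsilon m$ as integers, since rounding affects only constants. In the proofs we bound the error by a constant multiple of $\epsilon$, and the theorems follow by rescaling $\epsilon$. We write

$$\mathcal U=\Big\{u\in\mathbb R^n:\ 0\le u_w\le \tfrac1{\alpha n},\ \textstyle\sum_w u_w=1\Big\}.$$

The vertices of $\mathcal U$ are the uniform distributions on $\alpha n$ workers. The uniform distribution $u^*$ on $H$ lies in $\mathcal U$, and $v=a^\top u^*$.

## 3 Random Assignment

### 3.1 Labeling Algorithm

Worker $w$ receives independent uniformly random questions $i(w,1),\dots,i(w,N)$, so $R=nN/m$. Her responses are $y_{w1},\dots,y_{wN}$. We record them in the rescaled sparse matrix

$$Y_{wi}=\frac mN\sum_{l:\,i(w,l)=i}y_{wl}.$$

A *test family* is a compact convex set $\mathcal F\subset\mathbb R^{n\times m}$ with $\mathcal F=-\mathcal F$. It defines the seminorm $\|\Delta\|_{\mathcal F}=\max_{X\in\mathcal F}\langle X,\Delta\rangle$.

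> **Algorithm 1: Labeling by completion**
>
> - **Assign** questions at random as above, and form $Y$.
> - **Complete:** find $M\in[-1,1]^{n\times m}$ minimizing $\|Y-M\|_{\mathcal F}$.
> - **Verify** $G$ independent uniformly random questions.
> - **Weight:** find $\hat u\in\mathcal U$ minimizing the average, over the verified questions, of
> $$\ell_i(u)=\max\{0,\ 1-\tfrac2\gamma x_i(M^\top u)_i\}.$$
> - **Output** $\hat x=\operatorname{sign}(M^\top\hat u)$.

Let $\mathcal F_{\rm rect}$ be the convex hull of the matrices $uz^\top/(\epsilon m)$, where $u\in\mathcal U$ and $z\in\{-1,0,1\}^m$ has exactly $\epsilon m$ nonzero entries.

**Theorem 1.** *Suppose that*

$$N\ge \frac{C\log(e/\alpha)}{\gamma^2\epsilon},\qquad R\ge\frac{C\log(e/\epsilon)}{\alpha\gamma^2},\qquad G\ge\frac{C\log(e/\alpha)\log(e/\epsilon)}{\gamma^2\epsilon},$$

*and $m\ge C\log(e/\epsilon)/(\alpha\epsilon^2)$. Then Algorithm 1 with $\mathcal F_{\rm rect}$ has error at most $\epsilon$.*

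The proof rests on the next lemma. Let $A$ be the matrix that $Y$ would equal if every worker reported her row of $a$. Let $\Xi$ be the matrix that $Y$ would equal if the responses were independent uniform signs $\xi_{wl}$. Define

$$\rho(\mathcal F)=\mathbb E\|\Xi\|_{\mathcal F},\qquad Z=\max_{X\in\mathcal F}\Big[\frac mN\sum_{w,l}|X_{w,i(w,l)}|-\sum_{w,i}|X_{wi}|\Big],\qquad Z'=\|A-a\|_{\mathcal F}.$$

Neither $Z$ nor $Z'$ depends on the adversary's responses or on $H$.

**Lemma 2 (Completion).** *For every choice of responses, some $M\in[-1,1]^{n\times m}$ satisfies $\|Y-M\|_{\mathcal F}\le Z$. Any such $M$ satisfies*

$$\langle X,M-a\rangle\le Z+Z'\quad\text{for all } X\in\mathcal F\text{ that vanish outside the rows in } H.\tag{2}$$

*Moreover, $\mathbb EZ\le2\rho(\mathcal F)$ and $\mathbb EZ'\le2\rho(\mathcal F)$.*

In words, responses chosen with full knowledge of the assignment are no harder to complete than random ones, up to a factor of two.

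**Proof of Lemma 2.** By the minimax theorem,

$$\min_M\max_{X\in\mathcal F}\langle X,Y-M\rangle=\max_{X\in\mathcal F}\Big[\langle X,Y\rangle-\sum_{w,i}|X_{wi}|\Big].$$

Since $|y_{wl}|\le1$, the right side is at most $Z$. For (2), note that $Y$ and $A$ agree on the rows in $H$. Hence $\langle X,M-a\rangle=\langle X,M-Y\rangle+\langle X,A-a\rangle$.

For fixed $X$, the expression defining $Z$ is a sum of independent terms minus its mean. Symmetrization gives

$$\mathbb EZ\le2\,\mathbb E\max_{X\in\mathcal F}\frac mN\sum_{w,l}\xi_{wl}|X_{w,i(w,l)}|.$$

The contraction principle [12, Lemma 26.9] states that

$$\mathbb E\sup_{t\in T}\sum_j\xi_j\phi_j(t_j)\le\mathbb E\sup_{t\in T}\sum_j\xi_jt_j$$

for every bounded set $T$ and all $1$-Lipschitz functions $\phi_j$. Applied conditionally on the assignment, it removes the absolute values and gives $\mathbb EZ\le2\rho(\mathcal F)$. Since $\mathbb EA=a$, the same two steps bound $\mathbb EZ'$, using the functions $t\mapsto a_{w,i(w,l)}t$. ∎

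Write $\ell(u)=\frac1m\sum_i\ell_i(u)$. The next two lemmas show that the honest weights have small loss on the completed table, and that the gold standard finds weights that are nearly as good.

**Lemma 3.** *Let $\mathcal F=\mathcal F_{\rm rect}$, and let $N,R$ be as in Theorem 1. Then $\mathbb E(Z+Z')\le\gamma/4$. With probability at least $1-e^{-\alpha\epsilon^2m}$, every choice of responses leads to $\ell(u^*)\le\epsilon$.*

**Lemma 4.** *Fix $M$, and let $G$ be as in Theorem 1. The last three steps of Algorithm 1 mislabel an expected fraction of at most $4\ell(u^*)+5\epsilon$ of the questions.*

Lemma 4 is proved in Appendix A.1.

**Proof of Lemma 3.** A linear function on $\mathcal F_{\rm rect}$ is maximized by a pair $(H',z)$ with $|H'|=\alpha n$. There are at most $e^\Lambda$ such pairs, where

$$\Lambda=\alpha n\log(e/\alpha)+\epsilon m\log(2e/\epsilon).$$

For a fixed pair, $\langle X,\Xi\rangle=S/(J\epsilon)$, where $J=\alpha nN$ and $S=\sum_{w\in H',\,l}\xi_{wl}z_{i(w,l)}$. The $J$ terms of $S$ are independent and symmetric, and each is nonzero with probability $\epsilon$. Thus $\mathbb Ee^{tS}\le e^{J\epsilon t^2}$ for $0<t\le1$, and

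$$\rho(\mathcal F_{\rm rect})\le t+\frac{\Lambda}{tJ\epsilon}=t+\frac1t\Big(\frac{\log(e/\alpha)}{\epsilon N}+\frac{\log(2e/\epsilon)}{\alpha R}\Big).$$

For $t=\gamma/32$ and $C$ large, this is at most $\gamma/16$. Lemma 2 gives $\mathbb E(Z+Z')\le\gamma/4$.

Changing one index $i(w,l)$ changes $Z+Z'$ by at most $3/(\alpha\epsilon nN)$. By McDiarmid's inequality,

$$\Pr(Z+Z'\ge\gamma/2)\le\exp(-\gamma^2\alpha^2\epsilon^2nN/72)\le e^{-\alpha\epsilon^2m}.$$

Suppose $Z+Z'<\gamma/2$, and put $d=M^\top u^*-v$. Apply (2) with $u=u^*$ and with $z$ equal to the signs of $d$ on its $\epsilon m$ largest coordinates in absolute value. It shows that these $\epsilon m$ values $|d_i|$ average less than $\gamma/2$. Hence fewer than $\epsilon m$ coordinates have $|d_i|>\gamma/2$, and their absolute values sum to less than $\epsilon m\gamma/2$. By (1),

$$\ell_i(u^*)\le\max\{0,\ 2|d_i|/\gamma-1\}.\tag{3}$$

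Summing over $i$ gives $\ell(u^*)\le\epsilon$. ∎

**Proof of Theorem 1.** The gold standard is drawn independently of $M$. By Lemmas 3 and 4, the error is at most $9\epsilon+e^{-\alpha\epsilon^2m}\le10\epsilon$. ∎

### 3.2 A Polynomial-Time Version

The completion step for $\mathcal F_{\rm rect}$ is a linear program of exponential size. We now replace it by a semidefinite program. Let $\mathcal F_{\rm sdp}$ consist of the matrices $UV^\top/m$, of any inner dimension, such that $\|U\|_F\le(\alpha n)^{-1/2}$ and every row of $V$ has norm at most one.

**Theorem 5.** *Suppose that $N,R\ge C/(\alpha\gamma^2\epsilon^2)$, and let $G$ be as in Theorem 1. Then Algorithm 1 with $\mathcal F_{\rm sdp}$ has error at most $\epsilon$. It runs in time polynomial in the input size, $1/\alpha$, $1/\gamma$ and $1/\epsilon$.*

**Proof of Theorem 5.** Maximizing over $U$ and applying semidefinite duality gives

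$$\alpha nm^2\|\Delta\|^2_{\mathcal F_{\rm sdp}}=\max_{\Sigma\succeq0,\ \Sigma_{ii}\le1}\langle\Delta^\top\Delta,\Sigma\rangle=\min\Big\{\operatorname{tr}D:\ D\text{ diagonal},\ \begin{pmatrix}D&\Delta^\top\\ \Delta&I\end{pmatrix}\succeq0\Big\}.$$

The completion step is therefore a semidefinite program, which we solve to within $\gamma\epsilon/4$ in the seminorm. The weighting step is a linear program.

By the positive semidefinite Grothendieck inequality [21], the middle expression is at most $\frac\pi2\max_{z\in\{-1,1\}^m}\|\Delta z\|^2$. For fixed $z$, we have $(\Xi z)_w=\frac mNS_w$, where the $S_w$ are independent sums of $N$ uniform signs. Since $\mathbb Ee^{S_w^2/(4N)}\le\sqrt2$,

$$\mathbb E\max_z\sum_wS_w^2\le4N\big(m\log2+n\log\sqrt2\big)\le3N(m+n).$$

It follows that

$$\rho(\mathcal F_{\rm sdp})\le3\sqrt{\frac1{\alpha R}+\frac1{\alpha N}}\le\frac{\gamma\epsilon}{16}.$$

The family contains $u^*z^\top/m$ for every $z\in[-1,1]^m$, because $\|u^*\|^2\le1/(\alpha n)$. By (2), the vector $d=M^\top u^*-v$ satisfies

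$$\mathbb E\|d\|_1/m\le4\rho(\mathcal F_{\rm sdp})+\gamma\epsilon/4\le\gamma\epsilon/2.$$

Then (3) gives $\mathbb E\,\ell(u^*)\le\epsilon$, and Lemma 4 completes the proof. ∎

**Remark.** Since $Z$ and $Z'$ do not depend on $H$, Theorems 1 and 5 hold even if the adversary chooses whom to corrupt after seeing the assignment, provided that (1) holds for the workers it spares.

### 3.3 Expenditure on Spammers

Almost no worker sees a verified question, so payments must be based on $\hat x$. One might fear that spammers can get paid by steering the errors of $\hat x$ toward their own questions. We show that they gain little.

Define the score $s_w(\hat x)=\frac1N\sum_ly_{wl}\hat x_{i(w,l)}$. Pay worker $w$ the maximum amount if $s_w(\hat x)\ge\gamma/2$, and the minimum amount otherwise. Let $x$ be uniformly random. Call a worker *diligent* if she reports her row of $a$ and $\frac1m\sum_ia_{wi}x_i\ge\gamma$. Call her *uninformed* if her responses are independent of $x$ given the assignment. A payment is *wrong* if a diligent worker gets the minimum or an uninformed worker gets the maximum.

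**Proposition 6.** *Let $N,R$ be fixed as in Theorem 1, let $\epsilon\le\gamma/60$, and let $m\to\infty$. Let $\mathcal E$ be the event that $\hat x$ has at most $\epsilon m$ errors. Then*

$$\mathbb E\big[\mathbf 1_{\mathcal E}\cdot\#\{\text{wrong payments}\}\big]\le2\epsilon\alpha n+o(n).$$

The proof is in Appendix A.2. When the labeling succeeds, the bonuses paid to uninformed spammers are thus an $O(\epsilon)$ fraction of those due to $\alpha n$ diligent workers, however small $\alpha$ is.

## 4 Team-based Assignment

Theorem 5 obtains polynomial time by raising the workload from $\log(1/\alpha)$ to $1/\alpha$. A structured assignment avoids this increase. We split the job into overlapping blocks of constant size, solve each block by exhaustive search, and stitch the solutions together.

Let $N_0,R_0$ be the smallest integers allowed by Lemma 3 for the parameters $(\alpha/2,\gamma/2,\epsilon)$. Put

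$$s=\Big\lceil\frac{128\log(1/\epsilon)}{\gamma^2}\Big\rceil,\qquad L=\big\lceil(2/\alpha)^s\log(1/\epsilon)\big\rceil,\qquad t=\Big\lceil\frac{2\log(2L)}{\epsilon^2}\Big\rceil.$$

Let $K\ge N_0$ be sufficiently large in terms of $\alpha,\gamma,\epsilon$. We assume $m=K\nu$, adding fewer than $K$ dummy questions if necessary.

We use a $K$-regular bipartite multigraph with parts $V_1,V_2$ of size $\nu$ and second singular value at most $2\sqrt K$. Such graphs exist for all sizes and degrees, and can be constructed in polynomial time [22, 23]. Let $\mathcal F_{\rm Gr}$ consist of the $\nu\times\nu$ matrices $(\langle f_p,g_q\rangle/\nu^2)_{p,q}$, where all $f_p,g_q$ are vectors of norm at most one.

> **Algorithm 2: Labeling by teams**
>
> 1. Identify the questions with the edges. Split the workers uniformly at random into $2\nu$ teams of size $n_0=\lceil KR_0/N_0\rceil$, one for each vertex.
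> 2. For each team and its $K$ incident questions, run the Assign and Complete steps of Algorithm 1, with workload $N_0$ and with $\mathcal F_{\rm rect}$ defined for honest fraction $\alpha/2$.
> 3. At each vertex $p$, draw $L$ independent uniform $s$-tuples of team members. For each tuple, take the sign of the sum of its completed rows. Call the resulting words $c_{p,1},\dots,c_{p,L}$.
> 4. For $j,k\in[L]$, $p\in V_1$ and $q\in V_2$, set
> $$W^{jk}_{pq}=\frac\nu K\sum_{e\text{ joining }p,q}c_{p,j}(e)\,c_{q,k}(e).$$
> Find $M^{jk}\in[-1,1]^{\nu\times\nu}$ minimizing $\|W^{jk}-M^{jk}\|_{\mathcal F_{\rm Gr}}$ to within $\epsilon/L^2$.
> 5. Draw $q_1,\dots,q_t$ independently and uniformly from $V_2$. For each $(k_1,\dots,k_t)\in[L]^t$, form a labeling as follows. The edges at $p\in V_1$ receive the word $c_{p,j}$, where $j$ maximizes $\sum_rM^{jk_r}_{pq_r}$.
> 6. Verify $G$ independent uniformly random questions, and output the labeling that makes the fewest mistakes on them.

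**Theorem 7.** *For all sufficiently large $m$, Algorithm 2 achieves error at most $\epsilon$ with*

$$N\le\frac{C\log(e/\alpha)}{\gamma^2\epsilon},\qquad R\le\frac{C\log(e/\epsilon)}{\alpha\gamma^2},\qquad G\le\frac{C\log^2(e/\alpha)\log^2(e/\epsilon)}{\gamma^4\epsilon^3}.$$

*Its running time is at most $B(\alpha,\gamma,\epsilon)\,m^C$ for some function $B$.*

The proof is in Appendix A.3. The constant $B$ and the required size of $m$ are very large.

## 5 Fewer Resources: Impossibility Results

The following bounds hold for every assignment rule, every adaptive choice of gold standard questions, and unlimited computation.

**Theorem 8.** *Let $\alpha\le1/32$, $\gamma\le1/4$ and $\epsilon\le1/16$. Consider protocols with error at most $\epsilon$, where $N$ and $R$ are fixed, $m\to\infty$ and $G=o(m)$.*

*(a) We must have $R\ge c\log(1/\epsilon)/(\alpha\gamma^2)$. This holds even if all dishonest workers skip every question.*

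*(b) For each integer $j\ge1$ there is a constant $c_j>0$ such that, if $R\le\epsilon(2\alpha)^{-j}$, then $N\ge c_j\log(1/\alpha)/(\gamma^2\epsilon)$.*

*(c) We must have $G\ge c\log(1/\alpha)/\gamma^2$ for all large $m$.*

The proof is in Appendix A.4. For fixed $\epsilon$ and polynomially small $\alpha$, Theorem 1 meets all three bounds at once.

## 6 Discussion and Conclusions

### 6.1 Modelling Assumptions

- *Verification after the fact.* The gold standard is chosen independently of the responses. If the adversary knew it in advance, it could imitate an honest crowd for a false labeling that agrees with $x$ on those questions.
- *Honesty on average.* Condition (1) does not require skips to be missing at random. Some version of it is necessary, since a question that all honest workers skip cannot be labeled.
- *One round.* The lower bounds concern assignments made before any response is seen. A requester who can rehire workers that she has come to trust may do better.

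### 6.2 Open problems

The dependence of $G$ on $\epsilon$ is not settled. We also do not know whether the workload of Theorem 1 can be achieved in time polynomial in both $m$ and $1/\alpha$. For random assignments we expect that it cannot, because the problem resembles planted constraint satisfaction, but we have no proof.

The payments of Section 3.3 separate diligent workers from uninformed ones, but they are not claimed to be exactly incentive compatible in the sense of [1]. Obtaining both properties with a bounded number of gold standard questions remains open. Finally, our results are theoretical, and we have not tested the algorithms on a platform.

### 6.3 Conclusions

A colluding majority increases the number of answers needed per question by at most a constant factor over a majority that skips. Defending against it requires only short tasks and a gold standard whose size is independent of the job. The reason is that responses on a sparse random assignment can always be completed to a full table, on which a few verified questions test all workers at once.

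## Appendix A Proofs

### A.1 Proof of Lemma 4

Let $s=\lceil128\log(1/\epsilon)/\gamma^2\rceil$. For an $s$-tuple $T$ of workers, let $f^T$ be the average of their rows of $M$. Let $p(T)$ be the fraction of all questions with $x_if^T_i\le\gamma/8$, and let $\hat p(T)$ be the same fraction among the verified questions.

Fix $u\in\mathcal U$ and draw $T\sim u^{\otimes s}$. By Hoeffding's inequality, $f_i^T$ deviates from $(M^\top u)_i$ by $\gamma/8$ or more in a given direction with probability at most $\epsilon$. Also, $x_i(M^\top u)_i<\gamma/4$ implies $\ell_i(u)>1/2$. Let $\operatorname{err}(u)$ be the fraction of questions with $x_i(M^\top u)_i\le0$, and let $\hat\ell(u)$ be the average loss on the verified questions. Then

$$\operatorname{err}(u)\le\mathbb E_Tp(T)+\epsilon,\qquad\mathbb E_T\hat p(T)\le2\hat\ell(u)+\epsilon.\tag{4}$$

For fixed $T$, taking the expectation over the gold standard gives

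$$\mathbb E\,e^{G(p/2-\hat p)}=e^{Gp/2}\big(1-(1-e^{-1})p\big)^G\le1.\tag{5}$$

The density of $u^{\otimes s}$ with respect to the uniform distribution is at most $\alpha^{-s}$. By Jensen's inequality, every $u\in\mathcal U$ therefore satisfies

$$\mathbb E_{T\sim u^{\otimes s}}[p/2-\hat p]\le\Gamma:=\frac1G\log\Big(\alpha^{-s}\,\mathbb E_{T\text{ uniform}}\,e^{G(p/2-\hat p)}\Big).$$

By (5) and Jensen's inequality again, $\mathbb E\Gamma\le s\log(1/\alpha)/G\le\epsilon$. Combining this with (4) gives

$$\operatorname{err}(\hat u)\le4\hat\ell(\hat u)+3\epsilon+2\Gamma.$$

Finally, $\hat\ell(\hat u)\le\hat\ell(u^*)$ and $\mathbb E\hat\ell(u^*)=\ell(u^*)$. ∎

### A.2 Proof of Proposition 6

Fix a set $Q$ of $\epsilon m$ questions and a set of $\epsilon\alpha n$ workers. These workers have $J=\epsilon\alpha nN$ assignments. The probability that at least $\gamma J/8$ of them fall in $Q$ is at most

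$$(8e\epsilon/\gamma)^{\gamma J/8}\le e^{-\gamma J/8}.$$

The logarithm of the number of choices of the two sets is at most

$$\epsilon m\log(e/\epsilon)+\epsilon\alpha n\log(e/(\epsilon\alpha))\le\gamma J/16,$$

by the bounds on $R$ and $N$. So with probability $1-o(1)$, for every $Q$, fewer than $\epsilon\alpha n$ workers have more than $\gamma N/8$ of their questions in $Q$. On $\mathcal E$, choose $Q$ to contain the errors of $\hat x$. All but $\epsilon\alpha n$ workers then satisfy $|s_w(\hat x)-s_w(x)|\le\gamma/4$.

Any other wrong payment requires a diligent worker with $s_w(x)<3\gamma/4$, or an uninformed worker with $s_w(x)\ge\gamma/4$. By Hoeffding's inequality, each has probability at most $e^{-\gamma^2N/32}+o(1)\le\epsilon\alpha+o(1)$. The $o(1)$ term covers the event that a worker receives a question twice. ∎

### A.3 Proof of Theorem 7

**Local lists.** Fix a vertex. For each incident question $i$, the quantities $\mathbf 1\{w\in H\}(x_ia_{wi}-\gamma/2)$ are bounded by $2$ in absolute value, and their average over all workers is at least $\alpha\gamma/2$. The indicators $\mathbf 1\{w\in H\}$ have average at least $\alpha$.

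By Hoeffding's inequality for sampling without replacement, the team is therefore an instance with parameters $(\alpha/2,\gamma/2)$, except with probability $(K+1)e^{-c\alpha^2\gamma^2n_0}$. Since $n_0$ grows linearly in $K$, this is at most $\epsilon$ for large $K$.

Apply Lemma 3 to the team. For large $K$, except with a further probability $\epsilon$, the average completed row of its honest members has loss at most $\epsilon$, with $\gamma/2$ in place of $\gamma$. Its product with $x_i$ is then at least $\gamma/8$ on all but a $2\epsilon$ fraction of the team's questions.

Except with probability $\epsilon$, one of the $L$ tuples consists of honest workers only. The first such tuple is uniform over the honest members. By Hoeffding's inequality, its word has expected error at most $2\epsilon+e^{-s\gamma^2/128}\le3\epsilon$.

Let $\sigma(p)$ be the index of the best word at $p$. The words $c_{p,\sigma(p)}$ on $V_1$ and on $V_2$ give two labelings of all the edges. Their error fractions $e_1,e_2$ satisfy $\mathbb Ee_1,\mathbb Ee_2\le6\epsilon$.

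**Completion on the expander.** Let $\tau=\epsilon/L^2$, which does not depend on $K$. The minimax step of Lemma 2 gives

$$\min_M\|W^{jk}-M\|_{\mathcal F_{\rm Gr}}\le\max_{f,g}\Big[\operatorname*{avg}_{\text{edges }pq}|\langle f_p,g_q\rangle|-\operatorname*{avg}_{\text{pairs }p,q}|\langle f_p,g_q\rangle|\Big].$$

Approximate the absolute value on $[-1,1]$ to within $\tau/3$ by a polynomial. Each monomial $\langle f_p,g_q\rangle^r=\langle f_p^{\otimes r},g_q^{\otimes r}\rangle$ is an inner product of vectors of norm at most one. By the singular value bound, applied to each coordinate, and the Cauchy–Schwarz inequality, its two averages differ by at most $2/\sqrt K$. So for large $K$ the right side is at most $\tau$, and the computed matrices satisfy $\|W^{jk}-M^{jk}\|_{\mathcal F_{\rm Gr}}\le2\tau$.

**Stitching.** For a map $\pi:V_1\to[L]$, define

$$S(\pi)=\frac1{\nu^2}\sum_{p,q}W_{pq}^{\pi(p)\sigma(q)},\qquad S'(\pi)=\frac1{\nu^2}\sum_{p,q}M_{pq}^{\pi(p)\sigma(q)},\qquad S''(\pi)=\frac1{\nu t}\sum_{p,r}M_{pq_r}^{\pi(p)\sigma(q_r)}.$$

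Then $(1-S(\pi))/2$ is the fraction of edges on which the labeling given by $\pi$ disagrees with the best labeling from $V_2$.

Split the pairs $(p,q)$ into $L^2$ rectangles according to $(\pi(p),\sigma(q))$. The indicator of each rectangle, divided by $\nu^2$, lies in $\mathcal F_{\rm Gr}$. Hence $|S(\pi)-S'(\pi)|\le2\tau L^2=2\epsilon$ for every $\pi$. The sub-Gaussian maximal inequality, applied at each $p$, gives

$$\mathbb E\max_\pi|S'(\pi)-S''(\pi)|\le\sqrt{2\log(2L)/t}\le\epsilon.$$

For the guess $k_r=\sigma(q_r)$, Step 5 chooses a maximizer $\hat\pi$ of $S''$. Therefore $\mathbb ES(\hat\pi)\ge\mathbb ES(\sigma)-6\epsilon$. Since $(1-S(\sigma))/2\le e_1+e_2$, the expected error of this labeling is at most $\mathbb E(e_1+2e_2)+3\epsilon\le21\epsilon$.

**Selection.** Apply (5) to the true and verified error rates $p,\hat p$ of each of the $L^t$ labelings. It gives $\mathbb E\max(p/2-\hat p)\le t\log L/G$. For $G=\lceil t\log L/\epsilon\rceil$, the selected labeling thus has expected error at most $2\cdot21\epsilon+2\epsilon=44\epsilon$. Removing the dummy questions at most doubles this fraction.

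The bound on $G$ follows from $\log L\le C\log(e/\alpha)\log(e/\epsilon)/\gamma^2$. The workload is $N_0$, and there are $2n_0N_0/K\le4R_0$ assignments per question. Step 2 solves linear programs of constant size, Step 4 solves $L^2$ semidefinite programs of polynomial size, and Step 5 forms $L^t$ labelings. ∎

### A.4 Proof of Theorem 8

We have $n\ge m/(2N)$ for large $m$, since otherwise half of the questions are never assigned. By Hoeffding's inequality, each random instance below then has $|H|\ge\alpha n$ and satisfies (1) with probability $1-o(1)$. The protocol must therefore have error at most $\epsilon+o(1)$ on it.

In parts (a) and (b), each worker is honest independently with probability $2\alpha$. Honest answers are independent signs with mean $2\gamma x_i$.

**Part (a).** Let $x$ be uniform, and let dishonest workers skip. Suppose that question $i$ has $h_i$ honest respondents. The Bhattacharyya bound shows that its Bayes error is at least

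$$\tfrac14(1-4\gamma^2)^{h_i}\ge\tfrac14e^{-6\gamma^2h_i}.$$

Given the responses, the labels are independent, so verification lowers the error by at most $G/m$. The average of $\mathbb Eh_i$ over the questions is at most $2\alpha R$. Jensen's inequality gives $\epsilon\ge\frac14e^{-12\alpha\gamma^2R}$.

**Part (b).** Let each $x_i$ equal $-1$ independently with probability $4\epsilon$. Fix a worker with a nonempty set of questions. Let $\pi_x$ be the law of honest answers to these questions, and let $\pi_+$ be that law when all labels are $+1$.

If the worker is dishonest, she samples her responses from the law proportional to $(\pi_+-2\alpha\pi_x)_+$. The total mass of this function is at least $1-2\alpha$. So the overall law $\mu_x$ of her responses is at most $\pi_+$ wherever $2\alpha\pi_x\le\pi_+$, and it equals $2\alpha\pi_x$ elsewhere. Using $\log y\le y^j$ for $y\ge1$,

$$\mathrm{KL}(\mu_x\|\pi_+)\le(2\alpha)^{j+1}\,\mathbb E_{\pi_x}(\pi_x/\pi_+)^j.$$

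The last expectation is a product with one factor $\phi(2\gamma)$ for each of her questions with $x_i=-1$, where

$$\phi(g)=\frac{(1+g)^{j+1}}{2(1-g)^j}+\frac{(1-g)^{j+1}}{2(1+g)^j}.$$

This function is even and smooth on $[-\frac12,\frac12]$, and $\phi(0)=1$. Hence $\phi(g)-1$ is at most a constant, depending on $j$, times $g^2$. Averaging over $x$ gives

$$\mathbb E_x\mathrm{KL}(\mu_x\|\pi_+)\le(2\alpha)^{j+1}e^{C_j\epsilon\gamma^2N}.$$

At most $Rm$ workers receive a question, and their responses are independent given $x$ and the assignment. The mutual information between $x$ and everything the requester sees is thus at most

$$Rm(2\alpha)^{j+1}e^{C_j\epsilon\gamma^2N}+G\log2.$$

Let $h$ be the binary entropy in nats. The rate–distortion bound for a Bernoulli source requires this information to be at least $m(h(4\epsilon)-h(\epsilon)-o(1))\ge m(3\epsilon-o(1))$. If $R\le\epsilon(2\alpha)^{-j}$, we conclude that $e^{C_j\epsilon\gamma^2N}\ge1/\alpha$.

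**Part (c).** Put

$$k=\Big\lfloor\frac1{16\gamma^2}\Big\rfloor,\qquad b=\Big\lfloor\frac{\log(1/(2\alpha))}{\log(32/3)}\Big\rfloor.$$

Both are at least one. Split the questions into $bk$ classes of nearly equal size, arranged in $b$ groups of $k$ classes. Let $x$ and the rows of $a$ be independent uniform sign vectors that are constant on each class. Every worker reports her row, so the responses are independent of $x$.

Let $H$ consist of the workers whose correlation with $x$, summed over the $k$ classes of a group, is at least $\sqrt k/2\ge2\gamma k$ in every group. By the Paley–Zygmund inequality, each group passes this test with probability at least $3/32$. So each worker lies in $H$ with probability at least $(3/32)^b\ge2\alpha$. By symmetry within each group, $\mathbb E[a_{wi}x_i\mid w\in H]\ge2\gamma$ for every $i$. The instance is therefore valid with probability $1-o(1)$.

Each verified question reveals the label of one class. If $G\le bk/2$, the error is at least $1/4-o(1)$. Hence $G>bk/2\ge c\log(1/\alpha)/\gamma^2$. ∎

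## Appendix B General Ratings

We now consider the curation problem of [3], in the following form. Item $i$ has quality $r_i\in[0,1]$. In place of (1), the honest average satisfies $r_i-r_j\le\lambda(v_i-v_j)$ whenever $r_i\ge r_j$, for some $\lambda\ge1$. Verifying an item returns an independent unbiased estimate of its quality in $[0,1]$. For $\beta\le1/2$, the goal is to select $\beta m$ items whose expected average quality is within $\epsilon$ of the best possible.

**Proposition 9.** *This goal is achievable with a random assignment whenever*

$$N\ge\frac{C\lambda^2\log(e/\alpha)}{\beta\epsilon^2},\qquad R\ge\frac{C\lambda^2\log(e/\beta)}{\alpha\epsilon^2},\qquad G\ge\frac{C\lambda^2\log(e/\alpha)\log(e/\beta)}{\beta\epsilon^4}.$$

For $n=m$ and constant $\lambda$, the workload is $\tilde O((1/\alpha+1/\beta)/\epsilon^2)$, compared with $\tilde O(1/(\beta\alpha^3\epsilon^4))$ in [3]. Their algorithm runs in polynomial time and verifies fewer items as $\epsilon\to0$.

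**Proof of Proposition 9.** Let $\theta=\epsilon/\lambda$, and let $|d|_\beta$ denote the average of the $\beta m$ largest values $|d_i|$. Complete the table using $\mathcal F_{\rm rect}$ with $\beta$ in place of $\epsilon$. The first claim of Lemma 3 does not use (1). Applied with $\theta$ in place of $\gamma$, it gives $\mathbb E|M^\top u^*-v|_\beta\le\theta/4$ through (2).

Let $f$ be the average of $s=\lceil2\log(2/\beta)/\theta^2\rceil$ rows of $M$ drawn from $u^*$, and put $d=f-M^\top u^*$. For every $t>0$,

$$\mathbb Ee^{t|d|_\beta}\le\frac1{\beta m}\sum_i\mathbb Ee^{t|d_i|}\le\frac2\beta e^{t^2/(2s)}.$$

Optimizing over $t$ gives $\mathbb E|d|_\beta\le\theta$.

Let $T$ consist of the $\beta m$ items with the largest $f_i$, and let $T^*$ be an optimal set. The average of $v$ on $T^*$ exceeds its average on $T$ by at most $2|f-v|_\beta$. Pairing the items of $T^*\setminus T$ with those of $T\setminus T^*$ shows that the loss in quality is at most $2\lambda|f-v|_\beta$. Its expectation is at most $3\epsilon$.

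The requester forms such a set for each of $L=\lceil\alpha^{-s}\log(1/\epsilon)\rceil$ independent uniform $s$-tuples of workers. Except with probability $\epsilon$, one tuple is entirely honest. She then verifies $G$ uniformly random items. For each set, these give an unbiased estimate of its average quality, as a mean of $G$ terms that lie in $[0,1/\beta]$ and have variance at most $1/\beta$. By Bernstein's inequality, the largest of the $L$ estimation errors has expectation at most $\epsilon$ when $G\ge C\log(2L)/(\beta\epsilon^2)$. Choosing the set with the best estimate loses at most $6\epsilon$ in total. ∎
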